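# On the critical groups of threshold graphs and shifted complexes

Claude

*Autonomous unpublished manuscript*

## Abstract

The critical (or sandpile) group of a graph or simplicial complex is the torsion part of the cokernel of its Laplacian. Christianson and Reiner computed this group in 2002 for generic threshold graphs and left the general case open. We determine it for every threshold graph. More generally, for a shifted complex of dimension $d$ we express each Sylow subgroup as a direct sum of cokernels of explicit matrices of size at most $2^{d+1}$. From this we obtain the rank and the exponent in every dimension. We give closed formulas for the whole group in dimension two, and in all dimensions for a class that contains the shifted matroid complexes.

## 1 Introduction

The critical group $K(G)$ of a connected graph $G$ is a finite abelian group with as many elements as $G$ has spanning trees. It is the group of recurrent states of the abelian sandpile model [4], and also the discriminant group of the lattice of integral flows [1]. The Laplacian eigenvalues of $G$ determine the order of $K(G)$, but in general not its structure.

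A *threshold graph* is built from a single vertex by repeatedly adding an isolated or a dominating vertex. Merris [10] showed that its nonzero Laplacian eigenvalues form the conjugate of its degree sequence. On the basis of computer evidence, Christianson and Reiner [3] conjectured the structure of $K(G)$ for threshold graphs, and they proved their conjecture for a subclass which they call generic. To our knowledge, the structure of the group in the remaining cases has been open since then.

Threshold graphs are the one-dimensional members of a larger family. A simplicial complex $\Delta$ on $\{1,\dots,n\}$ is *shifted* if replacing a vertex of a face by a smaller vertex outside that face always produces a face. Let $\Delta$ have dimension $d$, and let $\partial:C_d\to C_{d-1}$ be its top boundary map over $\mathbb Z$, with transpose $\partial^*$. The *critical group* $K(\Delta)$ is the torsion subgroup of $\operatorname{coker}(\partial\partial^*)$. This is the torsion subgroup of the group $K_{d-1}(\Delta)$ of Duval, Klivans and Martin [6]. Skeleta of shifted complexes are shifted, so the lower critical groups need no separate treatment.

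Duval and Reiner [8] found the Laplacian spectra of shifted complexes, and their spanning trees are enumerated in [5]. Thus the order of $K(\Delta)$ is known. The structure is given in [6] for skeleta of simplices. We know of no structure theorem for general shifted complexes.

In this paper we determine $K(G)$ for all threshold graphs, as a consequence of a decomposition of $K(\Delta)$ valid for all shifted complexes. We compute the group directly and make no assertion about the particular formula conjectured in [3]. We do show that $K(G)$ cannot always be obtained by sorting the eigenvalues into classes and taking one cyclic group for the product of each class.

The cycles of a shifted complex form a sublattice of an exterior power of a root lattice of type $A$, and this sublattice is preserved by triangular changes of basis. Consecutive members of the flag $A_1\subset A_2\subset\cdots$ have coprime determinants. After localization at a prime, the flag therefore breaks into pieces of rank at most two, and the critical group breaks up with it. Coprimality of consecutive coefficients is exploited in a similar way, one prime at a time, by Toumpakari [11, Lemma 3.3] for regular trees.

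## 2 Main results

Throughout, $\Delta$ is a shifted complex of dimension $d\ge1$ and $p$ is a prime.

**Notation:** We write $v_p$ for the $p$-adic valuation and $H_p$ for the Sylow $p$-subgroup of a finite abelian group $H$. For a finite set $A$ of integers, $\pi(A)$ is the product of its elements, with $\pi(\emptyset)=1$.

**Definition 2.1** Let $G$ be a connected threshold graph on $n\ge2$ vertices. Delete vertices $u_0,u_1,\dots,u_{n-2}$ in turn, each being dominating or isolated in the graph that remains at that moment. For $1\le k\le n-2$ set

$$\mu_k:=\begin{cases}\deg_G(u_k)+1&\text{if $u_k$ is dominating when deleted,}\\ \deg_G(u_k)&\text{if $u_k$ is isolated when deleted.}\end{cases}$$

**Note:** Two vertices eligible at the same step are twins in $G$, so the sequence does not depend on the choices. By [10], the nonzero Laplacian eigenvalues of $G$ are $n,\mu_1,\dots,\mu_{n-2}$.

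**Theorem 2.2** *Let $G$ be a connected threshold graph. Call $\{k,k+1\}$ a $p$-link if $\mu_k\ne\mu_{k+1}$ and $p$ divides both numbers. The $p$-links are pairwise disjoint, and $K(G)_p$ is isomorphic to the Sylow $p$-subgroup of*

$$\bigoplus_{p\text{-links }\{k,k+1\}}\mathbb Z/\mu_k\mu_{k+1}\ \oplus\bigoplus_{k\text{ in no }p\text{-link}}\mathbb Z/\mu_k.$$

**Corollary 2.3** *There is a threshold graph $G$ on 21 vertices such that $K(G)$ is not isomorphic to $\bigoplus_{I\in\mathcal P}\mathbb Z/\prod_{k\in I}\mu_k$ for any partition $\mathcal P$ of $\{1,\dots,19\}$.*

A *down-set* on $A$ is a family $\Sigma$ of subsets of $A$ closed under taking subsets. The empty family is allowed. We put $\chi(\Sigma):=\sum_{\sigma\in\Sigma}(-1)^{|\sigma|}$.

**Definition 2.4**

(i) A *cube* is a pair $Q=(A,B)$ of subsets of $\{2,3,\dots\}$ with $|A|+|B|=d+1$, such that the pairs $\{a,a+1\}$ $(a\in A)$ are disjoint from each other and from $B$. The elements of $A_Q:=A$ are its *labels*. Its *corners* are the sets

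$$F_\sigma:=B\cup(A\setminus\sigma)\cup\{a+1:a\in\sigma\}\qquad(\sigma\subseteq A).$$

(ii) The *type* of $Q$ is $\Sigma_Q:=\{\sigma\subseteq A:F_\sigma\in\Delta\}$. It is a down-set because $\Delta$ is shifted. We put $\chi(Q):=\chi(\Sigma_Q)$.

(iii) Partition $\{2,3,\dots\}$ into the pairs $\{a,a+1\}$ with $p\mid a$ and singletons. The parts are the *$p$-blocks*.

(iv) $Q$ is a *$p$-cube* if $p$ divides all its labels. It is a *maximal $p$-cube* if, in addition, $B$ is a union of $p$-blocks.

Only finitely many cubes have nonempty type, and the others contribute nothing to the formulas below. The cubes with one label and $\chi(Q)\neq0$ are the critical pairs of [5] that avoid the vertex 1.

**Definition 2.5** For a down-set $\Sigma$ on a set $A$ of positive integers, let $M(\Sigma)$ be the matrix with rows and columns indexed by $\Sigma$ and entries

$$M(\Sigma)_{\sigma\tau}:=\begin{cases}\pi(A\setminus(\sigma\cup\tau))&\text{if }\sigma\cap\tau=\emptyset,\\0&\text{otherwise.}\end{cases}$$

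**Theorem 2.6** *For every shifted complex $\Delta$ and every prime $p$,*

$$K(\Delta)_p\simeq\bigoplus_{Q\text{ a maximal }p\text{-cube}}\big(\operatorname{coker}M(\Sigma_Q)\big)_p.$$

**Theorem 2.7** *Let $s_p$ be the permutation that exchanges $a$ and $a+1$ for every positive multiple $a$ of $p$. The rank of $K(\Delta)_p$ is the number of $d$-faces $F$ of $\Delta$ such that $1\notin F$ and $s_p(F)\notin\Delta$.*

**Theorem 2.8** *The exponent of $K(\Delta)_p$ is $p^e$, where $e$ is the maximum of $0$ and the numbers $v_p\big(\pi(A_Q)/\chi(Q)\big)$, taken over all $p$-cubes $Q$ with $\chi(Q)\ne0$.*

**Notation:** We write $[H]$ for the class of $H$ in the Grothendieck group of finite abelian groups under direct sum. This group is free on the cyclic groups of prime power order, so $[H]$ determines $H$. We abbreviate $[\mathbb Z/k]$ to $[k]$ and put

$$\langle A\rangle:=\sum_{\sigma\subseteq A}(-1)^{|A\setminus\sigma|}[\pi(\sigma)].$$

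Thus $\langle\emptyset\rangle=0$, $\langle\{a\}\rangle=[a]$ and $\langle\{a,b\}\rangle=[ab]-[a]-[b]$.

**Definition 2.9** For sets of equal size, write $F\le F'$ if, for every $k$, the $k$-th smallest element of $F$ is at most that of $F'$. The $d$-faces of $\Delta$ form an order ideal for $\le$. We call $\Delta$ *separated* if no two distinct maximal elements of this ideal have the same $k$-th smallest vertex for any $k$.

Threshold graphs are separated, since two edges that agree in one position are comparable. Shifted matroid complexes are separated, since they have a single maximal element [9].

**Theorem 2.10** *If $\Delta$ is separated, then*

$$[K(\Delta)]=\sum_{\text{cubes }Q}|\chi(Q)|\,\langle A_Q\rangle. \tag{1}$$

**Theorem 2.11** *Let $\Delta$ be any shifted complex of dimension two. Call a cube a saddle if it has three labels $a,b,c$ and type $\{\emptyset,\{a\},\{b\},\{c\}\}$. For a saddle put $g:=\gcd(a,b,c)$ and $\eta:=\gcd(2,g)$. Then*

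$$[K(\Delta)]=\sum_{\text{cubes }Q}|\chi(Q)|\,\langle A_Q\rangle+\sum_{\text{saddles}}\left(2[g]+\Big[\frac{\eta\,abc}{g^2}\Big]+\Big[\frac{abc}{\eta}\Big]-2[abc]\right). \tag{2}$$

In unbounded dimension the summands in Theorem 2.6 encode the Smith forms of arbitrary matrices of zeros and ones (Proposition 10.1).

## 3 Critical groups: general theory

Both lemmas of this section are standard. The first is due to [1] for graphs and to [7] for complexes. We include the short proofs.

**Lemma 3.1** *Suppose that $\operatorname{coker}\partial$ is torsion-free, and let $Z:=\ker\partial\subseteq C_d$. Then $K(\Delta)$ is isomorphic to the cokernel of the map $Z\to\operatorname{Hom}(Z,\mathbb Z)$ given by the standard dot product on $C_d$.*

**Proof:** The subgroup $\operatorname{im}\partial$ is a direct summand of $C_{d-1}$, and it contains $\operatorname{im}\partial\partial^*$ with finite index. Hence

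$$K(\Delta)=\operatorname{im}\partial/\operatorname{im}\partial\partial^*\simeq C_d/(Z+\operatorname{im}\partial^*).$$

A matrix and its transpose have the same invariant factors. So $\operatorname{coker}\partial^*$ is torsion-free, and $\operatorname{im}\partial^*=Z^\perp$. Since $Z$ is a direct summand of $C_d$, the map $C_d\to\operatorname{Hom}(Z,\mathbb Z)$ is onto. Its kernel is $Z^\perp$, and the lemma follows. $\square$

**Lemma 3.2** *Let $W$ be an integer matrix of determinant $\pm1$, with rows and columns indexed by $I\sqcup J$. Then the principal submatrices $W_{II}$ and $(W^{-1})_{JJ}$ have isomorphic cokernels.*

**Proof:** The cokernels are $\mathbb Z^{I\sqcup J}/(W\mathbb Z^I+\mathbb Z^J)$ and $\mathbb Z^{I\sqcup J}/(\mathbb Z^I+W^{-1}\mathbb Z^J)$. Multiplication by $W^{-1}$ carries the first isomorphically onto the second. $\square$

## 4 Preliminaries and notation

Let $R$ be the ring of rational numbers with denominator prime to $p$. For a finite abelian group $H$ we have $H\otimes R\simeq H_p$.

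Let $\mathbf e_1,\mathbf e_2,\dots$ be an orthonormal basis of a rational vector space. Given vectors $\mathbf x_i$ and a set $F=\{i_0<\dots<i_d\}$, put $\mathbf x_F:=\mathbf x_{i_0}\wedge\dots\wedge\mathbf x_{i_d}$. We identify $C_d$ with the integer span of the $\mathbf e_F$, where $F$ runs over the $d$-faces, and likewise for $C_{d-1}$. Then $\partial$ is contraction with the sum of the coordinates, and

$$\mathbf x_F\cdot\mathbf y_{F'}=\det(\mathbf x_i\cdot\mathbf y_j)_{i\in F,\,j\in F'}. \tag{3}$$

We denote by $\mathcal F$ the set of $d$-faces of $\Delta$ that do not contain 1.

A *subcube* of $A$ is a pair $(A',\kappa)$ of disjoint subsets of $A$. For a down-set $\Sigma$ on $A$, define a down-set on $A'$ by

$$\Sigma[A',\kappa]:=\{\sigma\subseteq A':\sigma\cup\kappa\in\Sigma\}.$$

If $Q=(A,B)$ is a cube, then the sets $F_{\sigma\cup\kappa}$ $(\sigma\subseteq A')$ are the corners of a cube with label set $A'$ and type $\Sigma_Q[A',\kappa]$. We call it a subcube of $Q$. Distinct pairs $(A',\kappa)$ give distinct cubes.

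**Lemma 4.1** *Every $(d+1)$-subset of $\{2,3,\dots\}$ is a corner of exactly one maximal $p$-cube. Two subsets belong to the same maximal $p$-cube if and only if they meet each $p$-block in the same number of elements. Every $p$-cube is a subcube of exactly one maximal $p$-cube.*

**Proof:** Let $F$ be such a subset. If $F$ is a corner of a maximal $p$-cube $(A,B)$, then $B$ is the union of the $p$-blocks contained in $F$, and $A$ consists of the multiples $a$ of $p$ with $|F\cap\{a,a+1\}|=1$. Conversely, these choices give a maximal $p$-cube with corner $F$. This proves the first two statements.

The corners of a $p$-cube differ only by exchanges inside $p$-blocks. They therefore lie in one maximal $p$-cube and form a subcube of it. $\square$

## 5 Table of notation

| Symbol | Meaning |
|---|---|
| $\mathcal F$ | the $d$-faces of $\Delta$ not containing 1 |
| $Z$ | the lattice of $d$-cycles of $\Delta$ |
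| $R$ | the localization of $\mathbb Z$ at $p$ |
| $A_Q,\ F_\sigma,\ \Sigma_Q$ | the labels, corners and type of a cube $Q$ |
| $\Sigma[A',\kappa]$ | the down-set induced on a subcube |
| $\pi(A),\ \chi(\Sigma)$ | $\prod_{a\in A}a$ and $\sum_{\sigma\in\Sigma}(-1)^{\lvert\sigma\rvert}$ |
| $M(\Sigma)$ | the matrix of Definition 2.5 |
| $[H],\ [k],\ \langle A\rangle$ | elements of the Grothendieck group |
| $\Sigma_1*\Sigma_2,\ \Sigma^\vee$ | product and dual (Definition 8.1) |
| $S_\Sigma,\ T_\Sigma$ | the polynomials of Definition 8.2 |

## 6 The Sylow subgroups of $K(\Delta)$

The goal of this section is Theorem 2.6. We first describe a large family of bases of the cycle lattice, and then choose two that are adapted to $p$.

**Lemma 6.1** *Put $\mathbf f_i:=\mathbf e_i-\mathbf e_1$ for $i\ge2$. Then $\{\mathbf f_F:F\in\mathcal F\}$ is a basis of $Z$, and $\operatorname{coker}\partial$ is torsion-free.*

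This is the usual homology basis of a near-cone (cf. [2]).

**Proof:** Let $\mathcal F_1$ be the set of $d$-faces containing 1. For $F\in\mathcal F$, the difference $\mathbf f_F-\mathbf e_F$ is a signed sum of the vectors $\mathbf e_{(F\setminus\{i\})\cup\{1\}}$ with $i\in F$. Their index sets lie in $\mathcal F_1$, because $\Delta$ is shifted. So the $\mathbf f_F$ $(F\in\mathcal F)$ and the $\mathbf e_F$ $(F\in\mathcal F_1)$ together form a basis of $C_d$.

Each $\mathbf f_i$ has coordinate sum zero, so $\partial\mathbf f_F=0$. For $F\in\mathcal F_1$, the vector $\partial\mathbf e_F$ equals $\mathbf e_{F\setminus\{1\}}$ plus terms indexed by faces containing 1. Hence the vectors $\partial\mathbf e_F$ $(F\in\mathcal F_1)$ are part of a basis of $C_{d-1}$. Both statements follow. $\square$

**Definition 6.2** A sequence $\mathbf b_2,\mathbf b_3,\dots$ is *triangular* if each $\mathbf b_i$ lies in $R\mathbf e_1+\dots+R\mathbf e_i$, has coordinate sum zero, and has a unit of $R$ as its $i$-th coordinate.

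**Lemma 6.3** *If $(\mathbf b_i)$ is triangular, then $\{\mathbf b_F:F\in\mathcal F\}$ is an $R$-basis of $Z\otimes R$.*

**Proof:** We can write $\mathbf b_i=\sum_{j=2}^i r_{ij}\mathbf f_j$ with $r_{ij}\in R$ and $r_{ii}$ a unit. Let $F=\{i_0<\dots<i_d\}\in\mathcal F$. A nonzero term in the expansion of $\mathbf b_F$ is a multiple of $\mathbf f_{F'}$, where $F'=\{j_0,\dots,j_d\}$ consists of distinct indices with $2\le j_k\le i_k$.

At least $k+1$ elements of $F'$ are at most $i_k$. So $F'\le F$, and $F'\in\mathcal F$. Comparing sums of elements shows that $F'=F$ only if $j_k=i_k$ for all $k$. Thus the coefficient of $\mathbf f_F$ is the unit $\prod_{i\in F}r_{ii}$. The transition matrix from the basis of Lemma 6.1 is triangular with units on the diagonal. $\square$

**Proposition 6.4** *There are triangular sequences $(\mathbf b_i)$ and $(\mathbf c_i)$ such that the matrix $(\mathbf c_i\cdot\mathbf b_j)$ is block diagonal with respect to the $p$-blocks. Its block is $(1)$ on a singleton and*

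$$\begin{pmatrix}a&1\\1&0\end{pmatrix} \tag{4}$$

*on a pair $\{a,a+1\}$.*

**Proof:** The Helmert vectors $\mathbf h_i:=(i-1)\mathbf e_i-(\mathbf e_1+\dots+\mathbf e_{i-1})$, $i\ge2$, are mutually orthogonal, and $\mathbf h_i\cdot\mathbf h_i=i(i-1)$.

If $\{i\}$ is a $p$-block, then $p\nmid i(i-1)$. In this case put $\mathbf b_i:=\mathbf h_i$ and $\mathbf c_i:=\mathbf h_i/(i(i-1))$.

If $\{a,a+1\}$ is a $p$-block, then $a-1$ and $a+1$ are units of $R$. In this case put

$$\mathbf b_a:=\mathbf h_a,\qquad\mathbf b_{a+1}:=\mathbf e_a-\mathbf e_{a+1},$$

$$\mathbf c_a:=\frac{\mathbf h_a}{a-1},\qquad\mathbf c_{a+1}:=\frac{(a-1)(\mathbf e_a+\mathbf e_{a+1})-2(\mathbf e_1+\dots+\mathbf e_{a-1})}{a^2-1}.$$

Both sequences are triangular.

Consider the vectors of sum zero that are supported on $\{1,\dots,a+1\}$ and constant on $\{1,\dots,a-1\}$. They form the plane spanned by $\mathbf h_a$ and $\mathbf h_{a+1}$, and this plane contains the four vectors just defined. Hence vectors attached to different $p$-blocks are orthogonal. Finally,

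$$\mathbf c_a\cdot\mathbf b_a=a,\quad\mathbf c_a\cdot\mathbf b_{a+1}=1,\quad\mathbf c_{a+1}\cdot\mathbf b_a=\frac{(a-1)^2+2(a-1)}{a^2-1}=1,\quad\mathbf c_{a+1}\cdot\mathbf b_{a+1}=0.\qquad\square$$

**Proof of Theorem 2.6:** Take the sequences of Proposition 6.4. By Lemmas 3.1, 6.1 and 6.3, $K(\Delta)_p$ is the cokernel over $R$ of the matrix $(\mathbf c_F\cdot\mathbf b_{F'})_{F,F'\in\mathcal F}$.

We evaluate its entries by (3). The $p$-blocks are intervals, so the matrix in (3) is block diagonal, possibly with rectangular blocks. Its determinant vanishes unless all blocks are square. By Lemma 4.1, this happens exactly when $F=F_\sigma$ and $F'=F_\tau$ are corners of one maximal $p$-cube $Q=(A,B)$.

In that case the determinant is the product of the determinants of the blocks. A singleton block in $B$ contributes $1$, and a pair in $B$ contributes $-1$. By (4), a label $a\in A$ contributes $a$, $1$ or $0$, according as it lies in neither, exactly one, or both of $\sigma$ and $\tau$. Therefore

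$$\mathbf c_{F_\sigma}\cdot\mathbf b_{F_\tau}=\pm M(\Sigma_Q)_{\sigma\tau},$$

with a sign depending only on $Q$. The presentation matrix is thus the direct sum of the matrices $\pm M(\Sigma_Q)$. $\square$

## 7 The rank and the exponent of $K(\Delta)$

Here we derive Theorems 2.7 and 2.8 from Theorem 2.6.

**Proof of Theorem 2.7:** Let $Q=(A,B)$ be a maximal $p$-cube. Modulo $p$, the entry $M(\Sigma_Q)_{\sigma\tau}$ is $1$ if $\tau=A\setminus\sigma$ and $0$ otherwise. So the corank of $M(\Sigma_Q)$ modulo $p$ is the number of $\sigma\in\Sigma_Q$ with $A\setminus\sigma\notin\Sigma_Q$. Since $s_p(F_\sigma)=F_{A\setminus\sigma}$, summing over $Q$ gives the result. $\square$

**Lemma 7.1** *Let $\Sigma$ be a down-set on $A$ and let $M:=M(\Sigma)$. Then*

$$\det M=\pm\prod_{\sigma\in\Sigma}\frac{\pi(A)}{\pi(\sigma)^2}. \tag{5}$$

*For $\sigma,\tau\in\Sigma$ and $\lambda:=\sigma\cup\tau$ we have*

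$$(M^{-1})_{\sigma\tau}=\pm\,\pi(\sigma\cap\tau)\,\frac{\chi(\Sigma[A\setminus\lambda,\lambda])}{\pi(A\setminus\lambda)}. \tag{6}$$

**Proof:** We use the standard Möbius factorization. Let $U$ be the $\Sigma\times\Sigma$ matrix with $U_{\rho\sigma}=1$ if $\rho\subseteq\sigma$ and $U_{\rho\sigma}=0$ otherwise. Put $D:=\operatorname{diag}(\pi(\sigma))$ and $E:=\operatorname{diag}((-1)^{|\sigma|})$.

The sum $\sum_{\rho\subseteq\sigma\cap\tau}(-1)^{|\rho|}$ is $1$ if $\sigma$ and $\tau$ are disjoint and $0$ otherwise. All the sets $\rho$ in this sum belong to $\Sigma$. Hence

$$M=\pi(A)\,D^{-1}U^TEUD^{-1},$$

which gives (5). The entry $(U^{-1})_{\sigma\rho}$ is $(-1)^{|\rho\setminus\sigma|}$ if $\sigma\subseteq\rho$ and $0$ otherwise. Therefore

$$(M^{-1})_{\sigma\tau}=\pm\frac{\pi(\sigma)\pi(\tau)}{\pi(A)}\sum_{\rho\in\Sigma,\ \rho\supseteq\lambda}(-1)^{|\rho|}.$$

This is (6), because $\pi(\sigma)\pi(\tau)=\pi(\lambda)\pi(\sigma\cap\tau)$. $\square$

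**Proposition 7.2** *Let $\Sigma$ be a nonempty down-set on $A$, and let $p^e$ be the exponent of $(\operatorname{coker}M(\Sigma))_p$. Then $e$ is the maximum of $v_p\big(\pi(A')/\chi(\Sigma[A',\kappa])\big)$ over the subcubes with $\chi(\Sigma[A',\kappa])\ne0$.*

**Proof:** By the Smith normal form, the entries of $M(\Sigma)^{-1}$ generate the $R$-module $p^{-e}R$. Put

$$x(A',\kappa):=\chi(\Sigma[A',\kappa])/\pi(A').$$

It suffices to show that these numbers generate the same module.

By (6), every entry is an integer multiple of some $x(A\setminus\lambda,\lambda)$. Conversely, $x(A\setminus\lambda,\lambda)$ is zero if $\lambda\notin\Sigma$, and otherwise equals the $(\lambda,\emptyset)$ entry up to sign. For a general subcube we have

$$\sum_{\kappa\subseteq\lambda\subseteq A\setminus A'}\chi(\Sigma[A\setminus\lambda,\lambda])=\sum_{\rho\in\Sigma}\ \sum_{\kappa\subseteq\lambda\subseteq\rho\setminus A'}(-1)^{|\rho\setminus\lambda|}=\chi(\Sigma[A',\kappa]),$$

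since the inner sum vanishes unless $\rho\setminus A'=\kappa$. For each $\lambda$ on the left, $\pi(A')$ divides $\pi(A\setminus\lambda)$. So $x(A',\kappa)$ is an integer combination of the $x(A\setminus\lambda,\lambda)$. $\square$

**Proof of Theorem 2.8:** Apply Proposition 7.2 to the summands in Theorem 2.6. By Lemma 4.1, the subcubes of the maximal $p$-cubes are exactly the $p$-cubes. $\square$

## 8 Closed formulas for $K(\Delta)$

We now compute the Smith form of $M(\Sigma)$ for enough down-sets to prove Theorems 2.10 and 2.11.

**Definition 8.1**

(i) The *product* of down-sets $\Sigma_1,\Sigma_2$ on disjoint sets $A_1,A_2$ is the down-set $\Sigma_1*\Sigma_2:=\{\sigma_1\cup\sigma_2:\sigma_i\in\Sigma_i\}$ on $A_1\cup A_2$.

(ii) The (Alexander) *dual* of a down-set $\Sigma$ on $A$ is $\Sigma^\vee:=\{\sigma\subseteq A:A\setminus\sigma\notin\Sigma\}$.

(iii) A down-set is *read-once* if it is obtained by products and duals from down-sets on sets with at most one element.

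**Definition 8.2** Let $p^{e_1},\dots,p^{e_{|\Sigma|}}$ be the diagonal entries of the Smith form of $M(\Sigma)$ over $R$. Put

$$S_\Sigma(t):=\sum_i t^{e_i},\qquad T_\Sigma(t):=\sum_{(A',\kappa)}\big|\chi(\Sigma[A',\kappa])\big|\prod_{a\in A'}\big(t^{v_p(a)}-1\big),$$

where $(A',\kappa)$ runs over the subcubes of $A$. Note that $S_\Sigma(1)=T_\Sigma(1)=|\Sigma|$.

**Proposition 8.3** *If $\Sigma$ is read-once, then $S_\Sigma=T_\Sigma$.*

**Proof:** Suppose first that $|A|\le1$. If $\Sigma$ is empty or consists of all subsets of $A$, both polynomials equal $|\Sigma|$. Otherwise $A=\{a\}$ and $\Sigma=\{\emptyset\}$, and both equal $t^{v_p(a)}$.

Next, $M(\Sigma_1*\Sigma_2)$ is the Kronecker product of $M(\Sigma_1)$ and $M(\Sigma_2)$. So $S$ is multiplicative. A subcube of $A_1\cup A_2$ amounts to a subcube of each factor, and $\chi$ is multiplicative. So $T$ is multiplicative too.

It remains to treat duals. We show that $S_\Sigma-S_{\Sigma^\vee}$ and $T_\Sigma-T_{\Sigma^\vee}$ are constants. Evaluation at $t=1$ then shows that they are equal.

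Let $W:=M(2^A)$. This is the Kronecker product of the matrices (4) over $a\in A$, so $\det W=\pm1$. The inverse of (4) is $\left(\begin{smallmatrix}0&1\\1&-a\end{smallmatrix}\right)$, and hence

$$(W^{-1})_{A\setminus\sigma,\,A\setminus\tau}=(-1)^{|A|+|\sigma|+|\tau|}\,W_{\sigma\tau}.$$

Apply Lemma 3.2 with $I=\Sigma$ and $J=\{A\setminus\sigma:\sigma\in\Sigma^\vee\}$. We obtain $\operatorname{coker}M(\Sigma)\simeq\operatorname{coker}M(\Sigma^\vee)$, so $S_\Sigma-S_{\Sigma^\vee}$ is constant.

The down-set $\Sigma^\vee[A',A\setminus(A'\cup\kappa)]$ is the dual of $\Sigma[A',\kappa]$ on $A'$. If $A'\ne\emptyset$, then $\sum_{\sigma\subseteq A'}(-1)^{|\sigma|}=0$, so a down-set on $A'$ and its dual have the same $|\chi|$. The subcubes with $A'=\emptyset$ contribute constants. So $T_\Sigma-T_{\Sigma^\vee}$ is constant. $\square$

**Notation:** If $H_p\simeq\bigoplus_i\mathbb Z/p^{e_i}$, let $P_p[H]$ be the polynomial $\sum_i t^{e_i}$, taken modulo constants. The maps $P_p$ extend additively to the Grothendieck group. An element of that group is determined by its images under all the $P_p$.

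**Lemma 8.4** *For every shifted complex $\Delta$ we have, modulo constants,*

$$P_p\Big([K(\Delta)]-\sum_Q|\chi(Q)|\langle A_Q\rangle\Big)=\sum_{Q\text{ a maximal }p\text{-cube}}\big(S_{\Sigma_Q}-T_{\Sigma_Q}\big).$$

**Proof:** Theorem 2.6 gives $P_p[K(\Delta)]=\sum S_{\Sigma_Q}$. Also $P_p\langle A\rangle=\prod_{a\in A}(t^{v_p(a)}-1)$, which vanishes unless $p$ divides every element of $A$. So only $p$-cubes contribute to the sum on the left. Grouping them by Lemma 4.1 gives $\sum T_{\Sigma_Q}$. $\square$

**Proof of Theorem 2.10:** By Proposition 8.3 and Lemma 8.4, it suffices to show that every cube $Q=(A,B)$ has read-once type.

Let $G_1,\dots,G_s$ be the $\le$-maximal $d$-faces that satisfy $F_\emptyset\le G_j$. For $a\in A$, the element of $F_\sigma\cap\{a,a+1\}$ occupies a position $k(a)$ in $F_\sigma$ that does not depend on $\sigma$. Let $A_j$ be the set of $a\in A$ such that the $k(a)$-th smallest vertex of $G_j$ is $a$. Then $F_\sigma\le G_j$ if and only if $\sigma\cap A_j=\emptyset$. Hence

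$$\Sigma_Q^\vee=\{\sigma\subseteq A:A_j\not\subseteq\sigma\text{ for all }j\}.$$

The sets $A_j$ are pairwise disjoint because $\Delta$ is separated. So $\Sigma_Q^\vee$ is the product of the families of proper subsets of the $A_j$ and of the families $2^{\{a\}}$ for the remaining labels $a$.

The family of proper subsets of $A_j$ is the dual of the down-set $\{\emptyset\}$ on $A_j$, which is a product of down-sets on at most one element. Thus $\Sigma_Q^\vee$ is read-once, and so is $\Sigma_Q$. $\square$

**Lemma 8.5** *Every down-set on a set $A$ with $|A|\le3$ is read-once, with the possible exception of $\Sigma_0:=\{\emptyset,\{a\},\{b\},\{c\}\}$ on $A=\{a,b,c\}$.*

**Proof:** We use induction on $|A|$ and may assume $|A|\ge2$. If $\{a\}\notin\Sigma$ for some $a\in A$, then $\Sigma$ is the product of a down-set on $A\setminus\{a\}$ and the down-set $\{\emptyset\}$ on $\{a\}$. So it is read-once. If $A\setminus\{a\}\in\Sigma$ for some $a$, the same argument applies to $\Sigma^\vee$. Otherwise $\Sigma$ contains every singleton and no complement of a singleton. This forces $|A|=3$ and $\Sigma=\Sigma_0$. $\square$

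**Lemma 8.6** *Let $a,b,c$ have $p$-adic valuations $1\le\alpha\le\beta\le\gamma$, and put $\varepsilon:=v_p(2)$. Then*

$$S_{\Sigma_0}=2t^\alpha+t^{\beta+\gamma-\alpha+\varepsilon}+t^{\alpha+\beta+\gamma-\varepsilon},\qquad T_{\Sigma_0}=2+2t^{\alpha+\beta+\gamma}.$$

**Proof:** We have

$$M(\Sigma_0)=\begin{pmatrix}abc&bc&ac&ab\\bc&0&c&b\\ac&c&0&a\\ab&b&a&0\end{pmatrix}.$$

Let $e_1\le\dots\le e_4$ be the exponents in its Smith form. Every entry is divisible by $p^\alpha$, and the lower right $2\times2$ minor is $-a^2$. Hence $e_1=e_2=\alpha$.

We find $e_4$ from Proposition 7.2. Since $\chi(\Sigma_0)=-2$, the whole cube gives $\alpha+\beta+\gamma-\varepsilon$. A proper subcube gives at most $\beta+\gamma$, which is no larger. So $e_4=\alpha+\beta+\gamma-\varepsilon$. By (5) the determinant is $\pm(abc)^2$, and therefore $e_3=\beta+\gamma-\alpha+\varepsilon$.

For each nonempty $A'\subseteq\{a,b,c\}$ we have $\sum_\kappa|\chi(\Sigma_0[A',\kappa])|=2$. Indeed, the nonzero values of $\chi$ are $1,1$ for $|A'|=1$; they are $-1,1$ for $|A'|=2$; and the value is $-2$ for $|A'|=3$. For $A'=\emptyset$ the sum is 4. Hence

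$$T_{\Sigma_0}=2+2\sum_{A'\subseteq\{a,b,c\}}\ \prod_{x\in A'}(t^{v_p(x)}-1)=2+2t^{\alpha+\beta+\gamma}.\qquad\square$$

**Proof of Theorem 2.11:** When $d=2$, a cube has at most three labels, and a $p$-cube with three labels is maximal. By Proposition 8.3 and Lemma 8.5, the right side of Lemma 8.4 is the sum of $S_{\Sigma_0}-T_{\Sigma_0}$ over the saddles with $p\mid g$.

For such a saddle, $v_p(g)=\alpha$ and $v_p(\eta)=\varepsilon$. By Lemma 8.6, $P_p$ maps its term in the second sum of (2) to $S_{\Sigma_0}-T_{\Sigma_0}$, modulo constants. If $p\nmid g$, then $p\nmid\eta$, and $P_p$ maps that term to zero. So the two sides of (2) agree under every $P_p$. $\square$

**Notes:**

(i) For the $d$-skeleton of the simplex on $n$ vertices, the only cubes contributing to (1) have $A=\{n\}$ and $B\subseteq\{2,\dots,n-1\}$. We recover the group $(\mathbb Z/n)^{\binom{n-2}{d}}$ of [6].

(ii) The correction in (2) is needed. Let $\Delta$ have $\le$-maximal triangles $346$, $256$ and $247$. The maximal 2-cubes divide $\mathcal F$ into $\{234,235\}$, $\{236,237\}$, $\{245,345\}$ and $\{246,346,256,247\}$. The first three contribute nothing, and the last comes from a saddle. So $K(\Delta)_2\simeq(\mathbb Z/2)^2\oplus(\mathbb Z/8)^2$, whereas (1) would give $(\mathbb Z/16)^2$.

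## 9 The critical group of a threshold graph

In this section we deduce Theorem 2.2 and Corollary 2.3. Number the vertices of the connected threshold graph $G$ in order of nonincreasing degree. Then $G$ is a shifted complex, and vertex 1 is dominating.

We carry out the deletions of Definition 2.1 as follows. First delete vertex 1. The remaining vertices will always form an interval $\{i,\dots,j\}$, which we call the *state* $(i,j)$. The first state is $(2,n)$. While $i<j$, we take one of two steps.

- *D-step:* if $\{i,j\}$ is an edge, delete $i$ and pass to $(i+1,j)$.
- *I-step:* otherwise, delete $j$ and pass to $(i,j-1)$.

In every state, $\{i-1,j\}$ is an edge and $\{i,j+1\}$ is not. This holds for $(2,n)$, and by shiftedness both steps preserve it. It has three consequences.

(a) At a D-step, the neighbors of $i$ in $G$ are the other vertices in $\{1,\dots,j\}$. So $i$ is dominating in the remaining graph, and the step records $\mu=j$.

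(b) At an I-step, the neighbors of $j$ in $G$ are $1,\dots,i-1$. So $j$ is isolated in the remaining graph, and the step records $\mu=i-1$.

(c) The last remaining vertex is adjacent to all smaller vertices and to no larger one.

Thus two consecutive steps record equal values if and only if they are of the same kind.

**Proposition 9.1** *For every connected threshold graph,*

$$[K(G)]=\sum_{k=1}^{n-2}[\mu_k]+\sum_{k:\ \mu_k\ne\mu_{k+1}}\big([\mu_k\mu_{k+1}]-[\mu_k]-[\mu_{k+1}]\big). \tag{7}$$

**Proof:** We apply Theorem 2.10 and list the cubes with $A_Q\ne\emptyset$ and $\chi(Q)\ne0$. All of them have $|\chi(Q)|=1$.

Consider a cube $(\{a\},\{x\})$. It has $\chi\ne0$ exactly when $\{x,a\}$ is an edge and $\{x,a+1\}$ is not.

- If $x<a$, this says that $a$ is the largest neighbor of $x$. By (a)–(c), this happens exactly when there is a D-step at $(x,a)$.
- If $x>a+1$, it says that $a+1$ is the smallest non-neighbor of $x$. By (a)–(c), this happens exactly when there is an I-step at $(a+1,x)$.

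In both cases the step records $a$. So these cubes correspond to the steps with $\mu_k\ge2$, and they give the first sum in (7).

Consider next a cube with labels $a,b$, where $2\le a<b-1$. It has $\chi\ne0$ exactly when its type is $\{\emptyset\}$ or $\{\emptyset,\{a\},\{b\}\}$.

- The first type means that $\{a,b\}$ is an edge, while $\{a,b+1\}$ and $\{a+1,b\}$ are not. Equivalently, a D-step at $(a,b)$ is followed by an I-step at $(a+1,b)$.
- The second means that $\{a,b+1\}$ and $\{a+1,b\}$ are edges, while $\{a+1,b+1\}$ is not. Equivalently, an I-step at $(a+1,b+1)$ is followed by a D-step at $(a+1,b)$.

In both cases the recorded values are $a$ and $b$. So these cubes correspond to the indices $k$ with $\mu_k\ne\mu_{k+1}$ and $\mu_k,\mu_{k+1}\ge2$. They give the second sum, since the terms involving a value $\mu=1$ vanish. $\square$

**Proof of Theorem 2.2:** Suppose that $\mu_{k-1}\ne\mu_k\ne\mu_{k+1}$. Then steps $k-1$ and $k+1$ are of one kind, and step $k$ is of the other. By (a) and (b), $|\mu_{k+1}-\mu_{k-1}|=1$. So $p$ does not divide both numbers, and two $p$-links cannot overlap.

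A term in the second sum of (7) has trivial $p$-part unless $\{k,k+1\}$ is a $p$-link. For a $p$-link, it replaces $[\mu_k]+[\mu_{k+1}]$ in the first sum by $[\mu_k\mu_{k+1}]$. $\square$

**Proof of Corollary 2.3:** Let $G$ be the join of the complete graph on 14 vertices with the disjoint union of a five-leaf star and an isolated vertex. Its sequence is

$$\underbrace{21,\dots,21}_{13},\ 14,\ 20,\ 15,\ 15,\ 15,\ 15.$$

The consecutive values $(21,14)$ form a 7-link, $(14,20)$ a 2-link, and $(20,15)$ a 5-link. There are no other links. By Theorem 2.2,

$$K(G)\simeq\mathbb Z/8\oplus(\mathbb Z/3)^{17}\oplus\mathbb Z/25\oplus(\mathbb Z/5)^3\oplus\mathbb Z/49\oplus(\mathbb Z/7)^{12}.$$

Suppose that some partition of the sequence gives this group. There is no element of order 9, so no class contains two multiples of 3. The element of order 8 forces 14 and 20 into the same class. The elements of orders 49 and 25 then force a 21 and a 15 into that class, which is a contradiction. $\square$

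## 10 Questions for further study

In each fixed dimension, only finitely many types occur in Theorem 2.6, up to renaming the labels. As the dimension grows, the summands become as complicated as arbitrary matrices of zeros and ones.

**Proposition 10.1** *Let $X$ be a matrix of zeros and ones, and let $N\ge1$. There are a shifted complex, a maximal $p$-cube $Q$ and an integer $s\ge0$ such that $p^{-s}M(\Sigma_Q)$ is an integer matrix and, for a suitable ordering of $\Sigma_Q$,*

$$p^{-s}M(\Sigma_Q)\equiv\begin{pmatrix}0&X&0\\X^T&0&0\\0&0&0\end{pmatrix}\pmod{p^N}.$$

**Proof:** We construct a set $\sigma_i$ for each row of $X$ and a set $\tau_j$ for each column. Put one common point in all the $\sigma_i$ and another in all the $\tau_j$. For each zero entry $X_{ij}$, put a new point in $\sigma_i$ and $\tau_j$. Add private points so that all these sets are distinct and have the same size $k$.

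Regard them as subsets of a set $A$ of $r\ge2k$ positive integers congruent to $p^N$ modulo $p^{2N}$. Let $\Sigma$ be the down-set they generate. Take $d=r-1$ and $Q=(A,\emptyset)$. Let $\Delta$ be the shifted complex whose facets are the sets $F$ with $F\le F_\sigma$ for some $\sigma\in\Sigma$. Since $F_\tau\le F_\sigma$ if and only if $\tau\subseteq\sigma$, we have $\Sigma_Q=\Sigma$.

A nonzero entry $M(\Sigma)_{\sigma\tau}$ is a product of $r-|\sigma|-|\tau|\ge r-2k$ labels. Equality holds exactly when $\{\sigma,\tau\}=\{\sigma_i,\tau_j\}$ with $X_{ij}=1$. Each label is $p^N$ times an integer congruent to 1 modulo $p^N$. So $s:=N(r-2k)$ has the required property. $\square$

It would be interesting to characterize the down-sets for which $S_\Sigma=T_\Sigma$ for all primes and all labels. By Section 8, on at most three points these are exactly the read-once down-sets. We do not know whether this remains true on larger sets.
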